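\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Null Distributions for t-SNE on Random Graphs and High-Dimensional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider optimal planar t-SNE embeddings of inputs that contain no clusters. We show that their empirical measures either collapse to a point or, after rescaling, converge to a universal law whose density is a Bessel function. For random $k$-regular graphs on $n$ vertices the change occurs at $k\sim 2\log n/\log\log n$. Above this degree the embedding has scale $k^{-1/4}$ and a hole at its centre, but it does not concentrate on a circle. This disproves the conjecture of Zhang and Steinerberger that it is a thin ring of radius $(kn)^{-1/4}$. We also obtain the Bessel law for samples from a high-dimensional sphere at slowly growing perplexity.
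\end{abstract}

\maketitle

\section{Introduction}

The t-SNE method of van der Maaten and Hinton \cite{vdMH} is a standard way of drawing a large dataset in the plane. To read such a drawing one needs to know what the method produces when there is nothing to find. Zhang and Steinerberger \cite{ZS} proposed the random $k$-regular graph on $n$ vertices as the basic model of such an input. From a mean-field calculation and simulations they conjectured that, for $k$ proportional to $n$, the optimal embedding is a thin ring of radius of order $(kn)^{-1/4}$. They also asked what happens for sparse random graphs and for expanders \cite[Sections 3.3 and 3.4]{ZS}.

In this paper we settle the conjecture and answer both questions for diverging degrees. Roughly speaking, an input without clusters has only two possible pictures: a point, or a disc with one explicit density. For random regular graphs we determine which one occurs, and we describe the point under magnification.

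An \emph{affinity matrix} is a symmetric $n\times n$ matrix $P_n=(p_{ij})$ with zero diagonal, entries in $[0,1/n]$ and total sum $1$. For a $k$-regular graph with adjacency matrix $A$ we take $p_{ij}=A_{ij}/(nk)$. For data $X_1,\dots,X_n\in\R^d$ and a perplexity $\kappa\in(1,n-1)$, the method takes
\begin{equation}\label{eq:pij}
p_{ij}=\frac{p_{j|i}+p_{i|j}}{2n},\qquad
p_{j|i}=\frac{\exp(-|X_i-X_j|^2/2\sigma_i^2)}{\sum_{l\ne i}\exp(-|X_i-X_l|^2/2\sigma_i^2)},
\end{equation}
where $\sigma_i$ is chosen so that $(p_{j|i})_{j\neq i}$ has entropy $\log\kappa$. For $Y\in(\R^2)^n$ set
\[
w_{ij}=\frac1{1+|Y_i-Y_j|^2},\qquad W(Y)=\frac1{n(n-1)}\sum_{i\ne j}w_{ij},\qquad q_{ij}=\frac{w_{ij}}{n(n-1)W(Y)}.
\]
The t-SNE loss is $L_n(Y)=\sum_{i\ne j}p_{ij}\log(p_{ij}/q_{ij})\geq0$. We work with
\begin{equation}\label{eq:H}
H_n(Y)=L_n(Y)-L_n(0)=\sum_{i\ne j}p_{ij}\log(1+|Y_i-Y_j|^2)+\log W(Y),\qquad h_n=\inf H_n\le0.
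\end{equation}
We call $Y=Y^n$ a sequence of \emph{asymptotic minimizers} if $H_n(Y^n)-h_n\to0$. We always translate $Y^n$ so that $0$ is a median of each of its two coordinates, and we write
\begin{equation}\label{eq:R}
W_n=W(Y^n),\qquad \ell_n=\log\min(n,1/W_n),\qquad R_n=(\ell_n/W_n)^{1/2}.
\end{equation}
We express the absence of clusters by asking that the discrepancy
\[
\disc(P_n)=\max_{S\subseteq[n]}\Big|\sum_{i\in S,\,j\notin S}\Big(p_{ij}-\frac1{n(n-1)}\Big)\Big|
\]
tend to zero. This holds for any $k$-regular graphs whose nontrivial eigenvalues are $o(k)$.

We now introduce the limit measure. Let $J_0,J_1$ be the Bessel functions and let $j_0=2.404\ldots$ be the first positive zero of $J_0$. Define a probability measure on $\R^2$ and a constant by
\[
d\mu^*(x)=\frac{2J_0(2|x|)}{\pi j_0J_1(j_0)}\,\1\{|x|\le j_0/2\}\,dx,\qquad \gamma=\log\frac{j_0^2}{4e}=-0.631\ldots
\]
Our first result is deterministic.

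\begin{thm}\label{thm:main}
Assume $\disc(P_n)\to0$ and let $Y^n$ be asymptotic minimizers. Then $W_n$ has no limit points other than $0$ and $1$.
\begin{enumerate}[(a)]
\item Along any subsequence with $W_n\to0$, the measures $\frac1n\sum_i\delta_{Y_i/R_n}$ converge weakly to $\mu^*$.
\item Along any subsequence with $W_n\to1$, the measures $\frac1n\sum_i\delta_{Y_i}$ converge weakly to $\delta_0$, and $h_n\to0$.
\end{enumerate}
\end{thm}

For random inputs, we say that a statement holds \emph{typically} if there are events $\Omega_n$ with $\prob(\Omega_n)\to1$ such that it holds for every sequence of inputs taken from the $\Omega_n$.

\begin{thm}\label{thm:threshold}
Let $k=k(n)\to\infty$, with $k\le n/2$ and $nk$ even. Let $P_n$ come from a uniformly random $k$-regular graph, and set
\[
\Phi_n=\frac{2\log n}{k}-\log\log n-\gamma.
\]
Typically, the following hold for all asymptotic minimizers.
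\begin{enumerate}[(a)]
\item If $\liminf\Phi_n>0$, then $\frac1n\sum_i\delta_{Y_i/R_n}\to\mu^*$. Moreover $R_n\ge n^{1/2-o(1)}$ and $h_n=-(1+o(1))\Phi_n$.
\item If $\limsup\Phi_n<0$, then $W_n\to1$ and $\frac1n\sum_i\delta_{Y_i}\to\delta_0$.
\end{enumerate}
\end{thm}

Case (b) contains the range of the conjecture. There we can say more.

\begin{thm}\label{thm:ring}
There is an absolute constant $c_0>0$ such that, in case (b) of Theorem \ref{thm:threshold}, the following holds typically. Minimizers of $L_n$ exist for large $n$. For any sequence of minimizers the measures $\frac1n\sum_i\delta_{k^{1/4}Y_i}$ are tight. Every limit point $\nu$ has a finite fourth moment, and
\begin{enumerate}[(a)]
\item $\nu$ gives no mass to the open disc of radius $c_0$ around its mean;
\item $\nu$ is not supported on a circle.
\end{enumerate}
\end{thm}

So the hole seen in \cite{ZS} is real. However, the ring is larger than conjectured by a factor of order $n^{1/4}$, and its width is comparable to its radius. The calculation in \cite{ZS} estimates the fluctuation of the loss at a fixed configuration, whereas a minimizer adapts to the graph. For $n=40000$ and $k=4000$ the diameter reported there is about $0.1$, to be compared with $k^{-1/4}\approx0.13$ and $(kn)^{-1/4}\approx0.009$.

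The Bessel law also appears for the original affinities \eqref{eq:pij}.

\begin{thm}\label{thm:sphere}
Let $X_1,\dots,X_n$ be independent and uniform on the unit sphere of $\R^d$, where $d/\log^3n\to\infty$, and let $\kappa\to\infty$. Then $\disc(P_n)\to0$ in probability. If in addition $\kappa=o(\log n/\log\log n)$, then typically $\frac1n\sum_i\delta_{Y_i/R_n}\to\mu^*$ for all asymptotic minimizers.
\end{thm}

Since $k$ and $\kappa$ may diverge arbitrarily slowly, $\mu^*$ also approximates the picture at a large fixed degree or perplexity. All our results concern global minimization, and we make no claim about gradient descent. We do not treat the window $\Phi_n\to0$, and we do not prove that $\nu$ is unique.

We end the introduction with remarks on earlier work. Our starting point is the paper of Auffinger and Fletcher \cite{AF}, which treats data of fixed dimension with $\kappa$ proportional to $n$. They identify limits of the empirical measure through a variational problem, obtain the matching upper bound by sampling from its minimizer, and use the stationarity equation to constrain the support. We follow this plan. Here the loss can contain a divergent contribution from small scales that the limit measure does not record. We cancel it by sampling positions for whole pieces of a minimizer instead of single points (Proposition \ref{prop:surgery}).

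Recovery of well-separated clusters is studied in \cite{AHK,CM,LS}. For data of fixed dimension and $\kappa=o(n)$, the papers \cite{CHMP,MP} compute limits of the energy along fixed maps. In particular, Calder, Huang, Murray and Pickarski \cite{CHMP} show that the planar repulsion then becomes the $L^2$ norm of the output density, and Lemma \ref{lem:density} is a one-sided version of this for arbitrary configurations. Haridas and Murray \cite{HM} describe the convergence of minimizers at realistic perplexities as open. The closest result to ours is due to Li and Mossel \cite{LM}. They prove collapse to a point when all $n(n-1)p_{ij}$ are close to $1$, as happens on a high-dimensional sphere with a fixed bandwidth. Theorem \ref{thm:sphere} shows that the outcome is different when the bandwidths are set by a moderate perplexity.

The variational problem for $\mu^*$ is that of the planar Keller--Segel energy with quadratic diffusion, whose minimizer is known to be unique up to translation \cite{CCV}. We include a short proof because we need the constant $\gamma$. The idea that stability forces a hole comes from the work of Bray and Moore on vector spin glasses \cite{BM}. Theorem \ref{thm:ring}(b) uses nets and small ball estimates in the manner of random matrix theory, see \cite{RV2}.

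Section \ref{sec:bessel} characterizes $\mu^*$. Sections \ref{sec:main} to \ref{sec:sphere} prove the four theorems in order. The Appendix contains two estimates for random regular graphs.

\section{Properties of $\mu^*$}\label{sec:bessel}

For a probability measure $\mu$ on $\R^2$ with density $f\in L^2$, let
\[
I(\mu)=\iint\log|x-x'|^2\,d\mu(x)\,d\mu(x')\in(-\infty,\infty].
\]
The negative part is integrable, because $x-x'$ has a density bounded by $\int f^2$.

\begin{prop}\label{prop:bessel}
If $\pi\int f^2\le1$, then $I(\mu)\ge\gamma$, with equality if and only if $\mu$ is a translate of $\mu^*$. The density of $\mu^*$ satisfies $\pi\int f^2=1$.
\end{prop}

\begin{proof}
We may assume $I(\mu)<\infty$. Symmetric decreasing rearrangement preserves $\int f^2$. It strictly increases $\iint e^{-s|x-x'|^2}d\mu\,d\mu$ unless $f$ is a translate of its rearrangement \cite[Theorems 3.7 and 3.9]{LL}. In view of
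\begin{equation}\label{eq:frullani}
\log r=\int_0^\infty(e^{-s}-e^{-sr})\,\frac{ds}s,
\end{equation}
it suffices to treat radial $f$. Let $M(t)=\mu(|x|^2\le t)$ and $t_*=j_0^2/4$, so that $\int_0^\infty (M')^2=\pi\int f^2$. By Newton's theorem,
\[
I(\mu)=\iint\log\max(|x|^2,|x'|^2)\,d\mu\,d\mu=\log t_*+\int_{t_*}^\infty\frac{1-M^2}t\,dt-\int_0^{t_*}\frac{M^2}t\,dt.
\]
For $\mu^*$ and $t\le t_*$, the function $M$ is $M_*(t)=2\sqrt t\,J_1(2\sqrt t)/(j_0J_1(j_0))$. It is positive on $(0,t_*]$ and satisfies $M_*''=-M_*/t$, $M_*(t_*)=1$ and $M_*'(t_*)=0$. Also $\int_0^{t_*}(M_*')^2=1$, since $\int_0^{j_0}zJ_0(z)^2dz=j_0^2J_1(j_0)^2/2$.

Put $g=M_*'/M_*$. Then $g'+g^2=-1/t$, $g(t_*)=0$, and $g(t)\sim1/t$ as $t\to0$. By Cauchy--Schwarz, $M(t)^2=o(t)$ as $t\to0$. Integration by parts therefore gives $\int_0^{t_*}(M'-gM)^2=\int_0^{t_*}\big((M')^2-M^2/t\big)$. Hence
\[
I(\mu)=\log t_*-\int_0^{t_*}(M')^2+\int_0^{t_*}(M'-gM)^2+\int_{t_*}^\infty\frac{1-M^2}t\,dt\ \ge\ \log t_*-1=\gamma.
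\]
Equality holds for $M_*$. Conversely, it forces $M'=gM$ and $M(t_*)=1$, that is, $M=M_*$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\xi,\xi'$ be independent with law $\mu^*$. There is a nondecreasing function $\omega\geq0$ with $\omega(0+)=0$ such that, for $0<\delta\le1$ and $|v|\le1$,
\[
\E\frac1{\delta^2+|\xi-\xi'+v|^2}\le\log\frac1{\delta^2}+3,\qquad
\E\log(\delta^2+|\xi-\xi'+v|^2)\le\gamma+\omega(\delta+|v|).
\]
\end{lemma}

\begin{proof}
The density of $\xi-\xi'+v$ is at most $1/\pi$ and vanishes outside the disc of radius $j_0+1$. So the first expectation is at most $\log(1+(j_0+1)^2/\delta^2)$. The same two facts make the logarithms uniformly integrable, so the second expectation tends to $I(\mu^*)=\gamma$ as $(\delta,v)\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For an array $F=(F_{ij})$ and a vector $u=(u_i)$ we write
\[
P[F]=\sum_{i\ne j}p_{ij}F_{ij},\qquad U[F]=\frac1{n(n-1)}\sum_{i\ne j}F_{ij},\qquad \av u=\frac1n\sum_iu_i,\qquad u_{ij}=u_i-u_j.
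\]
A condition inside $P[\cdot]$ or $U[\cdot]$ stands for its indicator. Positive constants $c,C$ may change from line to line. Let $D_{ij}=(1+|Y_{ij}|^2)^{1/2}$ for $i\ne j$. For every positive multiple $\Delta$ of $D$,
\begin{equation}\label{eq:scalefree}
H_n(Y)=P[\log\Delta^2]+\log U[\Delta^{-2}].
\end{equation}
By our choice of origin, for each $i$ at least $n/2$ indices $j$ satisfy $|Y_{ij}|\ge|Y_i|/\sqrt2$. Thus
\begin{equation}\label{eq:median}
\av{\varphi(|Y_i|/\sqrt2)}\le2\,U[\varphi(|Y_{ij}|)]\quad\text{for nondecreasing $\varphi$ with $\varphi(0)=0$.}
\end{equation}

\subsection{Convergence lemmas}

\begin{lemma}\label{lem:partition}
Let $\Delta$ be a positive multiple of $D$. For each $s>0$ there is a random partition of $[n]$ in which any $i\neq j$ share a part with probability $e^{-s\Delta_{ij}}$. If $\disc(P_n)\to0$, then for each continuous $\varphi:[0,\infty]\to\R$ we have $P[\varphi(\Delta)]-U[\varphi(\Delta)]\to0$, uniformly in $Y$ and in the multiple.
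\end{lemma}

\begin{proof}
The $D_{ij}$ are the distances between the points $(Y_i,\mathbf e_i/\sqrt2)$ of $\R^{2+n}$. Partition these points by an isometry-invariant Poisson process of hyperplanes. The number of hyperplanes separating two points is Poisson with mean proportional to their distance, which gives the first claim.

Given any partition, put each part into $S$ independently with probability $1/2$. Then $\prob(i\in S,j\notin S)$ is $1/4$ if $i,j$ lie in different parts and $0$ otherwise. Hence $|P[e^{-s\Delta}]-U[e^{-s\Delta}]|\le4\disc(P_n)$. The functions $r\mapsto e^{-sr}$, $s\ge0$, span a dense subspace of $C([0,\infty])$, and the second claim follows.
\end{proof}

When $W_n\to0$ we use the notation
\[
\ell=\ell_n,\quad \delta=1/R_n,\quad x_i=\delta Y_i,\quad \Delta_{ij}=\delta D_{ij}=(\delta^2+|x_{ij}|^2)^{1/2},\quad \mu_n=\frac1n\sum_i\delta_{x_i}.
\]
Then $\ell\to\infty$, $\delta\to0$ and $U[\Delta^{-2}]=\ell$.

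\begin{lemma}\label{lem:density}
Suppose $W_n\to0$. Every weak limit point of $\mu_n$ has a density $f$ with $\pi\int f^2\le1$. Moreover, for large $n$ we have $U[\Delta\le r]\le9r$ for all $r>0$.
\end{lemma}

\begin{proof}
For a probability measure $\mu$ with characteristic function $\hat\mu$, let
\[
N_\mu(s)=s\iint e^{-s|x-x'|^2}d\mu\,d\mu=\frac1{4\pi}\int|\hat\mu(\theta)|^2e^{-|\theta|^2/4s}\,d\theta.
\]
This is nondecreasing in $s$. Its limit at infinity is $\pi\int f^2$ if $\mu$ has a density $f\in L^2$, and is infinite otherwise. By \eqref{eq:R}, $e^\ell\le n$ and $e^\ell\delta^2\le1/\ell$. So for $1\le s<e^\ell$,
\[
\ell=\int_0^\infty U[e^{-t\Delta^2}]\,dt\ge e^{-1/\ell}\int_s^{e^\ell}\Big(\frac{N_{\mu_n}(t)}t-\frac1n\Big)dt\ge e^{-1/\ell}\big(N_{\mu_n}(s)(\ell-\log s)-1\big).
\]
Thus $\limsup N_{\mu_n}(s)\le1$ for each fixed $s$, which proves the first claim.

The same bound gives $N_{\mu_n}(s)\le3$ for $s\le e^{\ell/2}$ and large $n$. Hence $U[\Delta\le r]\le er^2N_{\mu_n}(r^{-2})\le9r$ for $e^{-\ell/4}\le r\le1$. For smaller $r$, Markov's inequality gives $U[\Delta\le r]\le\ell r^2\le2r$.
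\end{proof}

\subsection{Upper bound for $h_n$}

We cut a configuration into small squares, dilate the squares, and place them independently according to $\mu^*$.

\begin{prop}\label{prop:surgery}
Suppose $\disc(P_n)\to0$ and $W_n\to0$. There is a function $\omega_1$ with $\omega_1(0+)=0$ such that, for each fixed $\eta\in(0,1/4)$,
\[
h_n\le H_n(Y^n)-P[\log(\Delta\vee2\eta)^2]+\gamma+\omega_1(\eta)+o(1).
\]
\end{prop}

\begin{proof}
Take a uniformly shifted grid of squares $Q$ of side $\eta$, with centres $c_Q$, and independent points $\xi_Q$ with law $\mu^*$. Set
\[
x_i'=\xi_Q+\eta^{-1/2}(x_i-c_Q)\ \text{ for }x_i\in Q,\qquad \tau^2=\frac1{n\ell^2},\qquad \delta'^2=\frac{\delta^2+\tau^2}\eta,
\]
and $\Delta_{ij}'^2=\delta'^2+|x'_{ij}|^2$. We apply \eqref{eq:scalefree} to the configuration $x'/\delta'$ and use Jensen's inequality:
\begin{equation}\label{eq:competitor}
h_n\le P[\E\log\Delta'^2]+\log U[\E\Delta'^{-2}].
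\end{equation}
Note that $\delta'\to0$ and $\log(1/\delta'^2)\le\ell+2\log\ell$. If $x_i,x_j$ share a square, then $\Delta_{ij}'^2=(\Delta_{ij}^2+\tau^2)/\eta$. If they do not, Lemma \ref{lem:sample} applies, given the grid, with $|v|\le\sqrt{2\eta}$. Therefore
\begin{equation}\label{eq:repulsion}
U[\E\Delta'^{-2}]\le\eta\ell+\ell+2\log\ell+3.
\end{equation}

Now fix a pair, drop its indices, and let $\alpha$ be the probability that it shares a square. Then $1-\alpha\le2\Delta/\eta$. For large $n$ we also have $\alpha=0$ whenever $\Delta>2\eta$. If $u=\Delta/2\eta\le1$, then $4\eta<1$ gives
\[
\alpha\log\frac{\Delta^2}\eta\le\alpha\log u^2\le\log u^2+8u\log\frac1u\le\log u^2+3.
\]
Since $|\gamma|<1$, for large $n$ every pair satisfies
\begin{align*}
\E\log\Delta'^2&\le(1-\alpha)\big(\gamma+\omega(2\sqrt\eta)\big)+\alpha\log\frac{\Delta^2}\eta+\frac{\tau^2}{\Delta^2}\\
&\le\gamma+\omega(2\sqrt\eta)+\log\Delta^2-\log(\Delta\vee2\eta)^2+4\cdot\1\{\Delta\le2\eta\}+\frac{\tau^2}{\Delta^2}.
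\end{align*}
We average this with respect to $P$. Since $p_{ij}\le1/n$, we have $\tau^2P[\Delta^{-2}]\le\tau^2n\ell=1/\ell$. By Lemmas \ref{lem:partition} and \ref{lem:density}, $P[\Delta\le2\eta]\le U[\Delta\le3\eta]+o(1)\le27\eta+o(1)$. Finally $H_n(Y^n)=P[\log\Delta^2]+\log\ell$. Together with \eqref{eq:competitor} and \eqref{eq:repulsion}, these give the claim with $\omega_1(\eta)=\omega(2\sqrt\eta)+109\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $W_n\to0$ along a subsequence. By Proposition \ref{prop:surgery} and Lemma \ref{lem:partition}, for all $M>1$ and $\eta\in(0,1/4)$,
\[
\limsup U\big[\log(M\wedge(\Delta\vee2\eta))^2\big]\le\gamma+\omega_1(\eta).
\]
Taking $\eta=1/8$ gives $\limsup U[\Delta\ge M]\le C/\log M$, so $\mu_n$ is tight by \eqref{eq:median}. Let $\mu$ be a limit point. Letting $n\to\infty$, then $M\to\infty$, then $\eta\to0$, we find $I(\mu)\le\gamma$. By Lemma \ref{lem:density} and Proposition \ref{prop:bessel}, $\mu$ is a translate of $\mu^*$. Both its coordinates have median $0$, so $\mu=\mu^*$. This proves (a).

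Suppose next that $W_n\to w>0$ along a subsequence. Then $P[\log D^2]\le-\log w+o(1)$, because $h_n\le0$. The same truncation shows that the unscaled empirical measures are tight, and that any limit point $\mu$ satisfies
\[
\iint\log(1+|y-y'|^2)\,d\mu\,d\mu\le-\log w=-\log\iint\frac{d\mu\,d\mu}{1+|y-y'|^2}.
\]
This is the equality case of Jensen's inequality, so $|y-y'|$ is $\mu\otimes\mu$-almost surely constant. The constant is $0$, since there are arbitrarily small discs of positive mass. Hence $\mu=\delta_0$ and $w=1$. Finally $0\ge h_n\ge\log W_n-o(1)\to0$. \qed

\medskip

We record a consequence of case (a). For $0<r<1$, Lemma \ref{lem:density} gives $U[\log\Delta^2]\ge U[\log(3\wedge(\Delta\vee r))^2]-18r$. The support of $\mu^*$ has diameter $j_0<3$, so the first term on the right has a limit of at least $\gamma$. Thus, in case (a),
\begin{equation}\label{eq:gap}
\mathcal J(Y^n)\ge\log\ell_n+\gamma-o(1),\qquad\text{where }\ \mathcal J(Y)=U[\log D^2]+\log W(Y).
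\end{equation}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

\subsection{Technical bounds}

Let $B=k^{-1/2}(A-\frac kn\1\1^T)$, and let $e(S)$ be the number of edges inside $S$. With probability tending to one, the following hold.
\begin{enumerate}
\item[(G1)] $\|B\|\le C_0$, for an absolute constant $C_0\geq1$.
\item[(G2)] If $k\le\log^3n$, then $e(S)\le|S|\big(1+4\log k/\log(n/|S|)\big)$ whenever $1\le|S|\le n/k^3$.
\end{enumerate}
The first is proved in \cite{CGJ} for $k=O(n^{2/3})$ and in \cite{TY} for the remaining $k\le n/2$. The second is Lemma \ref{lem:sparse} in the Appendix. We assume both in this section and the next.

For $\varphi\in\R^n$, expanding the squares gives
\begin{equation}\label{eq:identity}
\Big(1-\frac1n\Big)U[\varphi_{ij}^2]-P[\varphi_{ij}^2]=\frac2{n\sqrt k}\,\varphi^TB\varphi.
\end{equation}
Since $B\1=0$, it follows that
\begin{equation}\label{eq:mixing}
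|P[F]-U[F]|\le\lambda\,U[F],\qquad\lambda=(C_0+1)/\sqrt k,
\end{equation}
for $F_{ij}=\varphi_{ij}^2$, and hence for all positive mixtures of such arrays. These include the indicator that $i,j$ lie in different parts of a partition, and so, by Lemma \ref{lem:partition}, the arrays $1-e^{-sD}$. They also include $\log D_{ij}^2=\int_0^\infty(1-e^{-s|Y_{ij}|^2})e^{-s}\,ds/s$, because the Gaussian kernel is positive definite. In particular $\disc(P_n)\to0$, and the graph is connected for large $n$.

\subsection{Lower bound for $h_n$}

\begin{lemma}\label{lem:lower}
Uniformly over all $Y$ with $\ell=\log\min(n,1/W(Y))\ge3$,
\[
H_n(Y)\ge(1-\lambda)\mathcal J(Y)-\frac{2\ell}k-\lambda\log\ell-o(1).
\]
\end{lemma}

\begin{proof}
Let $\rho=W^{1/2}D$, so that $U[\rho^{-2}]=1$ and $\mathcal J=U[\log\rho^2]$. Put $a(s)=U[e^{-s\rho}]$ and $b(s)=P[e^{-s\rho}]$. By \eqref{eq:scalefree} and \eqref{eq:frullani},
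\[
H_n(Y)=\mathcal J-2\int_0^\infty(b(s)-a(s))\,\frac{ds}s.
\]
We have $a(s)\le s^{-2}$, since $e^{-x}\le x^{-2}$, and $b-a\le\lambda(1-a)$ by \eqref{eq:mixing}. We split the integral at $s_0=k^3$ and $s_1=\max(s_0,e^{\ell/2})$.

First, $U[\log_+\rho]\le(\mathcal J+1)/2$, because $\log_-\rho\le\rho^{-2}/2$. Hence
\[
2\int_0^{s_0}(b-a)\frac{ds}s\le2\lambda\,U[1+\log_+(s_0\rho)]\le\lambda\mathcal J+o(1).
\]

Second, the range $s\ge s_1$ contributes at most $o(1)$. Indeed, if $e^\ell=n$, then $b(s)\le na(s)/k\le n/(ks^2)$, and $\int_{s_1}^\infty b\,ds/s\le1/k$. Otherwise $\rho\ge e^{-\ell/2}\ge1/s_1$. Then $b(s)\le b(s_1)e^{1-s/s_1}$, and $\int_{s_1}^\infty b\,ds/s\le b(s_1)\le\lambda+s_0^{-2}$.

It remains to treat $s_0<s<s_1$, where we may assume $s_1=e^{\ell/2}\le\sqrt n$. If $k>\log^3n$, this range contributes at most $\lambda\ell=o(1)$. Otherwise, take the random partition of Lemma \ref{lem:partition} for $s$ and $\rho$. The expected fraction of vertices in parts of size above $n/s$ is at most
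\[
s\,\E\sum_S(|S|/n)^2\le s\,(a(s)+1/n)\le2/s.
\]
By regularity, this also bounds the expected $P$-mass of the pairs inside such parts. Applying (G2) to the other parts gives
\[
b(s)\le\frac2s+\frac2k\Big(1+\frac{4\log k}{\log s}\Big),\qquad\text{so}\qquad
2\int_{s_0}^{s_1}b\,\frac{ds}s\le\frac4{s_0}+\frac{2\ell}k+\frac{16\log k}k\log\ell.
\]
Since $16\log k/k\le\lambda$ for large $k$, the lemma follows.
\end{proof}

\subsection{Upper bound for $h_n$}

The next lemma holds for all affinity matrices.

\begin{lemma}\label{lem:upper}
Suppose that $[n]$ is partitioned into sets of size at most $m=o(n)$, and that the pairs inside these sets have $P$-mass $\theta$. Then
\[
h_n\le-\theta\big(\log(n/m)+\gamma\big)+\log\log n+\gamma+o(1).
\]
\end{lemma}

\begin{proof}
Let $\delta^2=m/n$. Place all points of a part $S$ at $\xi_S/\delta$, where the $\xi_S$ are independent with law $\mu^*$. For $\Delta=\delta D$, Lemma \ref{lem:sample} gives $\E P[\log\Delta^2]\le\theta\log\delta^2+(1-\theta)\gamma+o(1)$ and $\E U[\Delta^{-2}]\le\log n+4$. We conclude as in \eqref{eq:competitor}.
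\end{proof}

Suppose $k\le\log n$ and let $m_0=\lceil\log^2n\rceil$. Root a spanning tree of the graph, and repeatedly remove a minimal subtree of descendants having at least $m_0$ vertices. Together with the remainder, this gives at most $n/m_0+1$ connected parts, each of size at most $km_0$. They contain at least $n-n/m_0-1$ edges, so $\theta\ge\frac2k(1-2/m_0)$. By Lemma \ref{lem:upper},
\begin{equation}\label{eq:upper}
h_n\le-\Phi_n+\frac{C\log\log n}k+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:threshold}}

Let $g(t)=(1-2\lambda)\log t+\gamma-2t/k$. For large $n$ this function is concave, $g(3)\ge0.4$, and $g(\log n)=-\Phi_n-2\lambda\log\log n$. By Lemma \ref{lem:lower} and \eqref{eq:gap},
\begin{equation}\label{eq:g}
h_n\ge g(\ell_n)-o(1)\quad\text{along any subsequence with }W_n\to0.
\end{equation}

In case (b) we have $k\ge\log n/\log\log n$ for large $n$, so $\lambda\log\log n\to0$. By concavity, $g\ge c>0$ on $[3,\log n]$. Since $h_n\le0$, \eqref{eq:g} shows that no subsequence has $W_n\to0$. Theorem \ref{thm:main} gives the claim.

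In case (a) we have $k\le\log n$ for large $n$. Also $\lambda\log\log n=o(\Phi_n)$: the left side tends to $0$ when $k\ge\sqrt{\log n}$, and $\Phi_n\ge\sqrt{\log n}$ otherwise. So \eqref{eq:upper} reads $h_n\le-(1+o(1))\Phi_n$. This excludes case (b) of Theorem \ref{thm:main} along every subsequence, and convergence to $\mu^*$ follows. Let $u_n=(\ell_n-3)/(\log n-3)\in[0,1]$. By \eqref{eq:g} and concavity,
\[
h_n\ge u_n\,g(\log n)-o(1)=-(u_n+o(1))\Phi_n.
\]
Hence $u_n\to1$ and $h_n=-(1+o(1))\Phi_n$. Finally $R_n^2\ge e^{\ell_n}=n^{1-o(1)}$. \qed

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}

\subsection{Existence and tightness}

For large $n$, every $Y$ with $H_n(Y)\le h_n+1/n$ has $W(Y)\ge1/2$, since otherwise we could contradict Theorem \ref{thm:threshold}(b). Such $Y$ satisfy $P[\log D^2]\le2$. As the graph is connected, they form a bounded set up to translation, so minimizers exist. From now on $Y=Y^n$ is a minimizer, $W=W_n$ and $a_i=\min(|Y_i|,1)$.

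\begin{lemma}\label{lem:moments}
For large $n$ we have $\av{a^4}\le C/k$ and $1-W\le C/\sqrt k$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $\psi=\log D^2$ and $m=U[\psi]$. We may assume $m>0$. By \eqref{eq:mixing} and $H_n(Y)\le0$, we have $(1-\lambda)m\le-\log W\to0$, and so $0\le\mathcal J=m+\log W\le\lambda m$. Using $e^{-x}-1+x\ge(x^2\wedge1)/3$,
\[
U[(\psi-m)^2\wedge1]\le3\big(U[e^{-(\psi-m)}]-1\big)=3(e^{\mathcal J}-1)\le6\lambda m.
\]
By Markov's inequality, some disc of radius $2\sqrt m$ contains half of the points. Cover it by a bounded number of sets of diameter $\sqrt{m/2}$. One of these contains $cn$ points, so $U[\psi\le m/2]\ge c$. The left side above is thus at least $cm^2$, which gives $m\le C\lambda$. It follows that $1-W\le m\le C\lambda$ and $U[\psi^2\wedge1]\le C\lambda^2$. Since $\psi_{ij}^2\wedge1\ge c(|Y_{ij}|^4\wedge1)$, \eqref{eq:median} completes the proof.
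\end{proof}

Define
\[
\tilde Y_i=Y_i\1\{|Y_i|\le1\},\qquad z_i=k^{1/4}(\tilde Y_i-\av{\tilde Y}),\qquad m_2=\av{|z|^2}.
\]
Then $\av z=0$ and $\av{|z|^4}\le C$. Apart from $O(n/k)$ indices, $k^{1/4}Y$ is a bounded translate of $z$. This proves tightness and the moment bound. It remains to prove (a) and (b) for the limit points $\nu$ of $\frac1n\sum_i\delta_{z_i}$, which have mean zero.

\subsection{The stationarity equation}

Let $P_i[F]=\frac1k\sum_{j\sim i}F_{ij}$ and $U_i[F]=\frac1{n-1}\sum_{j\ne i}F_{ij}$. We write $u_i\approx v_i$ if $\av{|u-v|}\to0$. Set $r_{ij}=a_i^4+a_j^4$. By Lemma \ref{lem:moments},
\begin{equation}\label{eq:remainder}
k^{3/4}P_i[r]\approx0,\qquad k^{3/4}U_i[r]\approx0.
\end{equation}
For $l\in\{1,2\}$ we have
\begin{align}
k^{3/4}w_{ij}^lY_{ij}&=\sqrt k\,z_{ij}-l|z_{ij}|^2z_{ij}+O(k^{3/4}r_{ij}),\label{eq:taylor1}\\
\sqrt k\,(1-w_{ij}^l)&=l|z_{ij}|^2+O(\sqrt k\,r_{ij}).\label{eq:taylor2}
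\end{align}
These are Taylor expansions if $|Y_i|,|Y_j|\le1$. Otherwise $r_{ij}\ge1$, and the error term dominates all the others.

\begin{lemma}\label{lem:replace}
If $F_{ij}$ is a fixed polynomial of degree at most $3$ in $(z_i,z_j)$, then $P_i[F]\approx\frac1n\sum_jF_{ij}\approx U_i[F]$.
\end{lemma}

\begin{proof}
The second relation follows from the moment bound. For the first, take monomials $F_{ij}=g(z_i)f(z_j)$ with $l=\deg f\ge1$. The difference of the two sides is $g(z_i)\,(k^{-1/2}Bf(z))_i$. We use $L^p$ norms for the uniform probability measure on $[n]$. The matrix $k^{-1/2}B$ has norm $o(1)$ on $L^2$ and norm at most $2$ on $L^1$ and $L^\infty$. By Riesz--Thorin its norm on $L^{4/l}$ is $o(1)$. Now $f(z)$ is bounded in $L^{4/l}$ and $g(z)$ is bounded in $L^{4/(4-l)}$, so H\"older's inequality applies.
\end{proof}

\begin{lemma}\label{lem:EL}
There are cubic polynomial maps $F_n:\R^2\to\R^2$ with bounded coefficients such that $(Bz)_i\approx F_n(z_i)$.
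\end{lemma}

\begin{proof}
Write $n/((n-1)W)=1+\beta/\sqrt k$. By Lemma \ref{lem:moments}, $\beta$ is bounded. The equation $\nabla_{Y_i}H_n=0$ is
\[
\frac1k\sum_{j\sim i}w_{ij}Y_{ij}=\Big(1+\frac\beta{\sqrt k}\Big)\frac1n\sum_jw_{ij}^2Y_{ij}.
\]
Let $T(x)=\frac1n\sum_j|x-z_j|^2(x-z_j)$. Multiply by $k^{3/4}$ and use \eqref{eq:remainder}, \eqref{eq:taylor1}, Lemma \ref{lem:replace} and $\av z=0$. This gives
\[
\sqrt k\,z_i-(Bz)_i-T(z_i)\approx\sqrt k\,z_i+\beta z_i-2T(z_i).
\]
So we may take $F_n(x)=T(x)-\beta x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}(a)}

For $\varphi\in\R^n$ and a unit vector $\mathbf e$, the second derivative of $H_n$ in the direction $(\varphi_i\mathbf e)_i$ is nonnegative. We sum over two orthogonal choices of $\mathbf e$ and use $(\log W)''\le W''/W$. With $w=(1+|y|^2)^{-1}$, the planar Laplacians of $\log(1+|y|^2)$ and $w$ are $4w^2$ and $4(w^2-2w^3)$. Hence
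\[
U[\varphi_{ij}^2(2w^3-w^2)]\le P[\varphi_{ij}^2\,Ww^2].
\]
Since $2w^3-w^2\ge1-4(1-w)$ on $[0,1]$, identity \eqref{eq:identity} yields
\begin{equation}\label{eq:stability}
\frac2{n\sqrt k}\,\varphi^TB\varphi\le4U[\varphi_{ij}^2(1-w)]-P[\varphi_{ij}^2(1-Ww^2)].
\end{equation}

Put $u_i=\sqrt k\,U_i[1-w]$ and $v_i=\sqrt k\,P_i[1-Ww^2]$. By \eqref{eq:remainder}, \eqref{eq:taylor2} and Lemma \ref{lem:replace}, we have $u_i\approx|z_i|^2+m_2$. In particular $\sqrt k(1-W)=\av u=2m_2+o(1)$. Writing $1-Ww^2=(1-W)+W(1-w^2)$, we get in the same way $v_i\approx2|z_i|^2+4m_2$. Thus
\begin{equation}\label{eq:cancel}
4u_i-(1-k^{-1/2})^2v_i\approx2|z_i|^2.
\end{equation}

Choose an absolute constant $C_1$ such that $V=\{j:u_j\le C_1\}$ has at least $3n/4$ elements. By (G1) applied to $\1_V$, all but $O(n/k)$ vertices have at least $k/2$ neighbours in $V$. Fix such a vertex $i$, let $N$ be the set of these neighbours, and take
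\[
\varphi=\1_{\{i\}}+tk^{-1/2}\1_N,\qquad t=\frac1{4(C_0+4C_1)}.
\]
Since $k\le n/2$,
\[
\varphi^TB\varphi\ge-\frac{\sqrt k}n+\frac{2t|N|}k\Big(1-\frac kn\Big)-C_0t^2\ge\frac t2-C_0t^2-o(1).
\]
On pairs containing $i$, the squared increment of $\varphi$ lies between $(1-k^{-1/2})^2$ and $1$. On any other pair $(j,j')$ it is at most $(t^2/k)(\1_N(j)+\1_N(j'))$. As $1-Ww^2\ge0$, the right side of \eqref{eq:stability} is at most
\[
\frac2{n\sqrt k}\Big(4u_i+4C_1t^2-(1-k^{-1/2})^2v_i\Big).
\]
So the left side of \eqref{eq:cancel} is at least $t/4-o(1)$ for all but $o(n)$ vertices. It follows that $|z_i|^2\ge t/9$ for all but $o(n)$ vertices, and (a) holds with $c_0=\sqrt t/3$. \qed

\subsection{Proof of Theorem \ref{thm:ring}(b)}

The stationarity equation imposes two conditions per vertex, while a point on a circle has one degree of freedom. We turn this count into a union bound.

Let $r\in\{1,2\}$ and $0<\alpha\le1/20$. Let $K_1,\dots,K_r\subset\R^2$ be closed discs such that any choice of one vector from each is linearly independent. Call $\zeta\in(\R^2)^n$ \emph{admissible} if there are $r\lfloor\alpha n\rfloor$ disjoint pairs of indices $(j,j')$, of which $\lfloor\alpha n\rfloor$ satisfy $\zeta_j-\zeta_{j'}\in K_l$ for each $l$. Lemma \ref{lem:smallball} in the Appendix gives $C_2=C_2(\alpha,K_1,\dots,K_r)$ such that, for fixed $\eps\in(0,1)$ and large $n$,
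\begin{equation}\label{eq:smallball}
\prob\big(\av{|B\zeta-v|}\le\eps\big)\le(C_2\eps^{0.7r})^n\quad\text{for all admissible $\zeta$ and all $v\in(\R^2)^n$.}
\end{equation}
Suppose that $C_2\eps^{0.1r}<1$. Fix a set $\mathcal N\subset\R^2$ with $|\mathcal N|\le\eps^{-0.6r}$ and a polynomial map $F$. By a union bound, with probability tending to one,
\begin{equation}\label{eq:nosolution}
\av{|(B\zeta)_i-F(\zeta_i)|}>\eps\quad\text{for all admissible }\zeta\in\mathcal N^n.
\end{equation}
There are countably many choices of $(r,\alpha,(K_l),\eps,\mathcal N,F)$ with rational parameters. By a diagonal argument, typically \eqref{eq:nosolution} holds for each of them once $n$ is large. We assume this.

Suppose that along a subsequence $\frac1n\sum_i\delta_{z_i}\to\nu$, with $\nu$ supported on a circle. We may assume that the coefficients of $F_n$ converge to those of a map $F$. By (a), $\nu$ is not a point mass. Let $r=1$ if its support has two points, and $r=2$ otherwise. Choose distinct points $b_0,\dots,b_r$ in the support. They are affinely independent, so there are rational discs $K_l$ as above containing $b_l-b_0$ in their interiors. Choose $\delta>0$ so that $K_l$ contains the disc of radius $6\delta$ around $b_l-b_0$, and so that the discs of radius $\delta$ around $b_0,\dots,b_r$ are disjoint. For some rational $\alpha\le1/20$ and all large $n$, each of the latter discs contains at least $3\alpha n$ of the $z_i$.

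For $0<\eps'<\delta$, take a rational $\eps'$-net $\mathcal N$ of the support of $\nu$, lying within $\eps'$ of it, with $|\mathcal N|\le C(\eps')^{1-r}$. Let $\zeta_i$ be a point of $\mathcal N$ nearest to $z_i$. If $|z_i-b_l|\le\delta$ then $|\zeta_i-b_l|\le3\delta$, so $\zeta$ is admissible. Weak convergence and the fourth moment bound give $\limsup\av{|z-\zeta|^2}\le\eps'^2$. Also $|F(z_i)-F(\zeta_i)|\le C(1+|z_i|^2)|z_i-\zeta_i|$. By Lemma \ref{lem:EL}, (G1) and Cauchy--Schwarz,
\[
\av{|(B\zeta)_i-F(\zeta_i)|}\le C_3\eps'
\]
for large $n$, with $C_3$ independent of $\eps'$. Choose $\eps=2C_3\eps'$ rational and so small that $C_2\eps^{0.1r}<1$ and $|\mathcal N|\le\eps^{-0.6r}$. This is possible because $r-1<0.6r$. Replacing $F$ by a rational polynomial map within $\eps/2$ of it on $\mathcal N$, we contradict \eqref{eq:nosolution}. \qed

\section{Proof of Theorem \ref{thm:sphere}}\label{sec:sphere}

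Let $\Psi(t)=\prob(X_1\cdot X_2\ge t)$ and $V_{ij}=\Psi(X_i\cdot X_j)$. For fixed $i$, the variables $V_{ij}$, $j\ne i$, are independent and uniform on $[0,1]$. Moreover $p_{j|i}$ is proportional to $\exp(X_i\cdot X_j/\sigma_i^2)$, so it decreases with $V_{ij}$. We write $V_{(1)}<V_{(2)}<\cdots$ and $p_{(1)}>p_{(2)}>\cdots$ for the ordered values in row $i$.

\subsection{Convergence lemmas for $p_{j|i}$}

\begin{lemma}\label{lem:top}
If $\kappa\to\infty$, then $p_{(1)}\to0$ in probability.
\end{lemma}

\begin{proof}
The density of $X_1\cdot X_2$ is proportional to $(1-t^2)^{(d-3)/2}$ and is log-concave. So $\log\Psi$ is concave and decreasing, and the same is true of its inverse. Thus $\log p_{(r)}$ is a concave function of $\log V_{(r)}$.

Fix $\eps>0$. The ratios $V_{(r)}/V_{(1)}$ are jointly distributed as $\Gamma_r/\Gamma_1$, where $\Gamma_r$ are the arrival times of a Poisson process. By the strong law, there is $\Lambda>1$, independent of $n$, such that with probability at least $1-\eps$ we have $r/\Lambda\le V_{(r)}/V_{(1)}\le\Lambda r$ for all $r$. Suppose that this holds and that $p_{(1)}\ge\eps$.

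Choose $r_1$ with $\eps\sum_{r\le r_1}(2\Lambda r)^{-1}>1$. Since $\sum_r p_{(r)}=1$, some $r_0\in[2,r_1]$ has $p_{(r_0)}/p_{(1)}\le(2\Lambda r_0)^{-1}$. The chord of our concave function between the indices $1$ and $r_0$ then has slope at most $-\alpha$, where $\alpha=1+\log2/\log(\Lambda r_1)>1$. By concavity, $p_{(r)}\le(\Lambda/r)^\alpha$ for all $r\ge r_1$. This bounds the entropy $\log\kappa$ by a constant depending only on $\eps$, which is impossible for large $n$.
\end{proof}

For $S\subseteq[n]$ and $v\in(0,1]$, let
\[
e_i(S,v)=\frac{\#\{j\in S\setminus\{i\}:V_{ij}\le v\}}{nv}-\frac{|S|}n.
\]
The next proof adapts the sampling argument for the cut norm in \cite{RV1}.

\begin{lemma}\label{lem:caps}
We have $\E\max_S\av{|e_i(S,v)|}\le C\sqrt{\log(2/v)/d}+C/\sqrt{nv}$.
\end{lemma}

\begin{proof}
Let $F(x,x')=v^{-1}\1\{\Psi(x\cdot x')\le v\}-1$. It has mean zero and second moment at most $1/v$ in each variable. Let $T$ be the operator with kernel $F$ on $L^2$ of the uniform probability measure on the sphere. It vanishes on constants. By the Funk--Hecke formula, its eigenvalue on harmonics of degree $m\ge1$ is $\E[G_m(t)\mid\Psi(t)\le v]$, where $t=X_1\cdot X_2$ and $G_m$ is the Gegenbauer polynomial with $G_m(1)=1$. Laplace's formula states that $G_m(t)=\E_\chi(t+\mathrm i\chi\sqrt{1-t^2})^m$, where $\chi$ is a coordinate of a uniform unit vector in $\R^{d-1}$; see \cite{Mu} for both formulas. Hence $|G_m(t)|\le|t|+(d-1)^{-1/2}$. Since $\E e^{cdt^2}\le2$, Jensen's inequality gives $\|T\|\le C\sqrt{\log(2/v)/d}$.

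For a matrix $M$ let $\|M\|_*=\max_{f\in[-1,1]^n}\sum_i|\sum_jM_{ij}f_j|$. The matrix $M=(F(X_i,X_j)\1\{i\ne j\})$ is four times the average of its restrictions to $I\times I^c$ over all $I\subseteq[n]$. So $\E\|M\|_*\le4\E\|M'\|_*$, where $M'=(F(X_i,X_j'))$ and $X'$ is an independent copy of $X$. Symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT} give, for a bounded class of functions $g$ and independent fair signs $\epsilon_i$,
\[
\E\sup_g\sum_i|g(X_i)|\le n\sup_g\E|g(X_1)|+4\,\E\sup_g\Big|\sum_i\epsilon_ig(X_i)\Big|.
\]
We apply this first, given $X'$, to the functions $\sum_jf_jF(\cdot,X_j')$, and then to the functions $T\phi$ with $|\phi|\le1$. Both times the last expectation is bounded by Cauchy--Schwarz, and we get
\[
\E\|M'\|_*\le n\,\E\sup_{|\phi|\le1}\sum_j|T\phi(X_j')|+4n\sqrt{n/v}\le n^2\|T\|+8n\sqrt{n/v}.
\]
Finally, $\av{|e_i(S,v)|}\le n^{-2}\|M\|_*+1/n$ for every $S$.
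\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}

By Lemma \ref{lem:top} we can choose $m=m(n)\to\infty$ with $mp_{(1)}\to0$ in probability. Let $E_i(S)=\sup_{m/n\le v\le1}|e_i(S,v)|$. Fix $\eps\in(0,1)$ and consider the values $v_l=(1+\eps)^{-l}\ge m/2n$, $l\geq0$. By monotonicity of the counts, $E_i(S)\le\eps+2\sum_l|e_i(S,v_l)|$. So Lemma \ref{lem:caps} gives
\[
\E\max_S\av{E_i(S)}\le\eps+C_\eps\big(\sqrt{\log^3n/d}+m^{-1/2}\big).
\]
As $\eps$ is arbitrary, the left side tends to $0$.

The distribution $p_{\cdot|i}$ is a mixture over $r$ of the uniform distributions on the $r$ nearest neighbours of $X_i$, with weights $r(p_{(r)}-p_{(r+1)})$, where $p_{(n)}=0$. The terms $r\le2m$ have total weight at most $2mp_{(1)}$. If $E_i([n])\le1/2$ and $r>2m$, then $V_{(r)}>m/n$. The $r$-th distribution then gives $S$ the mass $(|S|/n+e_i(S,V_{(r)}))/(1+e_i([n],V_{(r)}))$. Therefore
\[
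\Big|\sum_{j\in S\setminus\{i\}}p_{j|i}-\frac{|S|}n\Big|\le(2mp_{(1)})\wedge1+2E_i(S)+2E_i([n]),
\]
and this is trivial if $E_i([n])>1/2$. The average over $i$ of the right side tends to $0$ in probability, uniformly in $S$. Applying this to $S$ and its complement in \eqref{eq:pij} proves that $\disc(P_n)\to0$.

Now suppose that $\eta=(\kappa\log\log n/\log n)^{1/2}\to0$. Join $i$ and $j$ when $V_{ij}\le\eta/n$. These events are pairwise independent, so with probability tending to one there are $(1+o(1))\eta n/2$ edges. The expected number of paths with two edges is at most $\eta^2n$. Hence, with probability tending to one, at least $\eta n/3$ edges are isolated.

The endpoints of an isolated edge are each other's nearest neighbours. Since $\log\kappa\ge-\log p_{(1)}$, they satisfy $p_{ij}\ge1/(n\kappa)$. Lemma \ref{lem:upper} applies with parts of size at most $2$ and $\theta\ge2\eta/3\kappa$, and gives
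\[
h_n\le-\frac{\log\log n}{2\eta}+\log\log n+C\longrightarrow-\infty.
\]
This excludes case (b) of Theorem \ref{thm:main}, so case (a) holds. \qed

\appendix
\section{}

Throughout, $G$ is a uniformly random $k$-regular graph on $[n]$, with $k\to\infty$ and $k\le n/2$. The first lemma is a standard switching and first moment estimate.

\begin{lemma}\label{lem:sparse}
Property (G2) holds with probability tending to one.
\end{lemma}

\begin{proof}
Let $k\le\log^3n$. Let $\mathcal E$ be a set of at most $n$ edges and let $uv\notin\mathcal E$. In a regular graph containing $\mathcal E\cup\{uv\}$, choose an oriented edge $xy\notin\mathcal E$ such that $x$ is neither equal nor adjacent to $u$, and $y$ is neither equal nor adjacent to $v$. There are at least $nk-2n-2k(k+1)\ge nk/2$ choices. Replacing $uv,xy$ by $ux,vy$ gives a regular graph containing $\mathcal E$, and each such graph arises at most $k^2$ times. So $\prob(uv\in G\mid\mathcal E\subseteq G)\le2k/n$, and by induction $\prob(\mathcal E\subseteq G)\le(2k/n)^{|\mathcal E|}$.

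Now let $x=n/m\ge k^3$, $\beta=4\log k/\log x$ and $q=\lceil(1+\beta)m\rceil\le4m$. For large $k$ we have $ek/x\le x^{-1/2}$. The probability that some set of size $m$ spans $q$ edges is therefore at most
\[
(ex)^m\Big(\frac{em^2}{2q}\cdot\frac{2k}n\Big)^q\le(ex)^m\Big(\frac{ek}x\Big)^{(1+\beta)m}\le(e^2k\,x^{-\beta/2})^m=(e^2/k)^m.
\]
The sum over $m\ge1$ tends to $0$.
\end{proof}

\begin{lemma}\label{lem:smallball}
The bound \eqref{eq:smallball} holds.
\end{lemma}

\begin{proof}
Let $p=k/(n-1)\le2/3$. The graph $G$ is the binomial random graph $G(n,p)$ conditioned to be $k$-regular. By the enumeration formula of McKay and Wormald, extended to all degrees in \cite{LW}, the conditioning event has probability
\[
(\sqrt2e^{1/4}+o(1))\,\prob\big(\mathrm{Bin}(n-1,p)=k\big)^n\ge(c/\sqrt k)^n.
\]
It thus suffices to show that, in $G(n,p)$, the probability that all degrees equal $k$ and $\av{|B\zeta-v|}\le\eps$ is at most $(C\eps^{0.7r}/\sqrt k)^n$. Constants below may depend on $\alpha$ and the discs $K_l$.

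Let $V_0$ be the set of vertices in the pairs that make $\zeta$ admissible. Then $|V_0|\le n/5$, and we relabel so that $V_0$ comes last. On our event, Markov's inequality gives a set $I$ disjoint from $V_0$, with $|I|\ge0.7n$, such that for each $i\in I$ the vector $(A\zeta)_i/\sqrt k$ lies in a deterministic disc of radius $10\eps$. We fix $I$, at the cost of a factor $2^n$.

At step $i$, expose the edges from $i$ to later vertices. Given the earlier steps, the condition $\deg(i)=k$ prescribes the value of a $\mathrm{Bin}(n-i,p)$ variable. Its probability is at most
\[
\pi_i=C\Big(\frac n{k(n-i+1)}\Big)^{1/2},\qquad\text{and}\qquad\prod_{i=1}^n\pi_i\le\Big(\frac{C\sqrt e}{\sqrt k}\Big)^n.
\]

Let $i\in I$. At step $i$, first reveal the edges that do not go to $V_0$, and the sum $A_{ij}+A_{ij'}$ for each pair $(j,j')$. This determines $\deg(i)$. Call a pair \emph{split} if its sum is $1$. Pairs are split independently with probability $2p(1-p)\ge2k/3n$. So outside an event of probability $2e^{-ck}$, each of the $r$ families contains $\lfloor\alpha k/2\rfloor$ split pairs. Keep exactly that many from each family, and reveal all other edges at $i$. Then $(A\zeta)_i/\sqrt k$ is a known vector plus
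\[
\frac1{2\sqrt k}\sum\pm(\zeta_j-\zeta_{j'}),
\]
where the sum runs over the kept pairs and the signs are independent and fair.

If $r=2$, the eigenvalues of the covariance matrix of this sum lie in $[c,C]$. If $r=1$, its projection on the direction of the centre of $K_1$ has variance in $[c,C]$. The summands are $O(k^{-1/2})$. By the Lindeberg central limit theorem, the sum lies in any given disc of radius $10\eps$ with probability at most $C\eps^r$ for large $n$, uniformly over all these choices.

So the two conditions at a step $i\in I$ hold together with conditional probability at most $C\eps^r\pi_i+2e^{-ck}$. Since $\pi_i\ge c/\sqrt k$ and $\eps$ is fixed, this is at most $2C\eps^r\pi_i$ for large $n$. Multiplying over all steps proves the lemma.
\end{proof}

\end{document}
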